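# Lifetime of Gutzwiller states and range of validity of their quantum theory in the Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

## Abstract

The quantum Gutzwiller theory treats the fluctuations around a product state of the Bose-Hubbard model as free bosons. We determine for how long this description holds on the hypercubic lattice with large coordination number $z$, uniformly in the volume and for any finite occupation cut-off. Earlier rigorous estimates reach at most times of order $\log z$.

We prove three results. First, starting from any uniform product state, nearest-neighbour correlations are at most $Ct/z$ at all times. Second, a Mott state quenched into the superfluid region keeps a defect density $O(1/z)$ for a time proportional to $z$, although it is dynamically unstable. Third, we obtain the exact nearest-neighbour correlations at order $1/z$ up to times of order $\sqrt z$, for Mott states and for almost all superfluid Gutzwiller states. The quadratic theory is exact for $t\ll\sqrt z$ and fails at $t\sim\sqrt z$. It is repaired by replacing one universal damping function with another, which we give in closed form.

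## 1. Introduction

### 1.1 The Bose-Hubbard model

Consider the torus $(\mathbb Z/L\mathbb Z)^d$ with $L\ge3$ and $z=2d$. Let $A_{xy}=1/z$ for neighbouring sites and $A_{xy}=0$ otherwise. With $\hbar=1$ and $U,J>0$,

$$H=\sum_x h_x-J\sum_{x,y}A_{xy}\,b_x^\dagger b_y,\qquad h=\frac U2n(n-1)-\mu n. \tag{1}$$

Thus $J$ is $z$ times the hopping per bond. As in the numerical work of [1], each site holds at most $K$ bosons, so $\|b\|=\sqrt K$.

The system starts in a product state $\Psi_0=\bigotimes_x\varphi$. We write $\Psi$ for the evolved state, $\langle\cdot\rangle$ for its expectation values, $\hat X=X-\langle X\rangle$, and $\operatorname{Cov}(X,Y)=\langle\hat X\hat Y\rangle$. For a family of translates $Y_x$, put $(AY)_x=\sum_yA_{xy}Y_y$. All neighbours $e$ of the origin are equivalent by symmetry, so for one-site operators

$$\operatorname{Cov}(X_0,Y_e)=\langle\hat X_0(A\hat Y)_0\rangle .$$

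The eigenvalues of $A$ are $\gamma_k=d^{-1}\sum_i\cos k_i$. An overline denotes the average over momenta. The function $\Xi(s)=\overline{e^{s\gamma}}$ satisfies $\Xi'(0)=0$. Also $(\log\Xi)''\le1/d$, since this is the variance of $\gamma$ in a product measure. Hence

$$\Xi(s)\le e^{s^2/z},\qquad \Xi'(s)\le\frac{2s}{z}e^{s^2/z}\quad(s\ge0). \tag{2}$$

### 1.2 Earlier theoretical studies

The quantum Gutzwiller theory [1,2] quantizes the linearized Gutzwiller equations [3]. It is closely related to the auxiliary-boson methods of [4,5]. Its validity has been judged by the smallness of its own fluctuations and by comparison with numerical data.

For Mott quenches, the $1/z$ hierarchy of Navez, Schützhold and co-workers [6,7] gives the same Gaussian correlations. In [6] the hierarchy is argued to hold for times $O(\log z)$, the limit being set by unstable modes. On the complete graph, an unstable Mott state does decay in a time logarithmic in the size [8,9].

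On the hypercubic lattice, Farhat, Périce and Petrat [10] proved that the one-site density matrix of an initial product state stays within $Ce^{C(1+t^7)}d^{-1/2}$ of the Gutzwiller solution. Their result needs no occupation cut-off, but concerns the leading order and short times.

Barmettler et al. [11] observed that unconstrained auxiliary bosons fail in one dimension, even at strong coupling, because two excitations may occupy the same site. We show that this mechanism survives as $d\to\infty$, at arbitrary coupling and in both phases.

### 1.3 Motivations and purposes

Almost all momenta have $|\gamma_k|\lesssim z^{-1/2}$. A typical quasi-particle therefore needs a time of order $\sqrt z$ to move by one site. A limit taken at fixed time cannot see the propagation and dephasing that the quantum Gutzwiller theory is meant to describe. Our purpose is to control the true dynamics on this time scale and beyond.

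Section 2 reviews the quadratic theory. Section 3 bounds the growth of correlations, and Section 4 treats the Mott lifetime. Section 5 derives the exact $1/z$ correlations. Three computations are left to the appendices.

## 2. The quantum Gutzwiller theory: a short review

### 2.1 Quadratic Hamiltonian

Let $h_\psi=h-J(\psi b^\dagger+\psi^* b)$. The uniform Gutzwiller equation for a one-site density matrix is $i\dot\rho=[h_\psi,\rho]$, with $\psi=\operatorname{tr}\rho b$. It conserves the density and the energy $\mathcal E(\rho)=\operatorname{tr}\rho h-J|\psi|^2$.

Suppose that $\varphi$ is real and is the ground state of its own $h_\psi$, with $\psi\ge0$. Let $|\alpha\rangle$, $\alpha=1,\dots,K$, be the other real eigenvectors, with distinct excitation energies $\varepsilon_\alpha>0$. Put $c_\alpha=|\varphi\rangle\langle\alpha|$ and $q=1-|\varphi\rangle\langle\varphi|$. Then

$$b-\psi=\sum_\alpha(u_\alpha c_\alpha+v_\alpha c_\alpha^\dagger)+r,\qquad u_\alpha=\langle\varphi|b|\alpha\rangle,\quad v_\alpha=\langle\alpha|b|\varphi\rangle,\quad r=qrq .$$

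Up to a constant we have, exactly,

$$H=\sum_{x,\alpha}\varepsilon_\alpha c^\dagger_{\alpha,x}c_{\alpha,x}-J\sum_{x,y}A_{xy}(b_x-\psi)^\dagger(b_y-\psi). \tag{3}$$

The theory of [1] drops $r$ and treats the $c_\alpha$ as canonical bosons. The vector $(c_k,c^\dagger_{-k})$ then evolves with the matrix

$$\mathcal L(\gamma_k)=\begin{pmatrix}\varepsilon-J\gamma_kP&-J\gamma_kM\\ J\gamma_kM&-\varepsilon+J\gamma_kP\end{pmatrix},\qquad
\begin{aligned}P_{\alpha\beta}&=u_\alpha u_\beta+v_\alpha v_\beta,\\ M_{\alpha\beta}&=u_\alpha v_\beta+v_\alpha u_\beta.\end{aligned}$$

The control parameter of [2] is $F=\langle q_x\rangle$.

### 2.2 Prediction for a quench

Define the pair amplitude $f_{\alpha\beta}=\operatorname{Cov}(c_{\alpha,0},c_{\beta,e})$, and put

$$\omega_{\alpha\beta}=\varepsilon_\alpha+\varepsilon_\beta,\qquad \tau_{\alpha\beta}=J(P_{\alpha\alpha}+P_{\beta\beta}).$$

For small $|\gamma|$, the eigenvalues of $\mathcal L(\gamma)$ are real and equal $\pm(\varepsilon_\alpha-J\gamma P_{\alpha\alpha})+O(\gamma^2)$. Expanding the eigenvectors to first order gives, from the vacuum,

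$$\langle c_{\alpha,k}c_{\beta,-k}\rangle=\frac{J\gamma_kM_{\alpha\beta}}{\omega_{\alpha\beta}}\Big(1-e^{-i(\omega_{\alpha\beta}-\tau_{\alpha\beta}\gamma_k)t}\Big)+O(\gamma_k^2+|\gamma_k|^3t).$$

The remaining modes grow at most like $e^{Ct}$. By (2) they form a fraction $e^{-cz}$ of all modes, so they are negligible for $t\le T\sqrt z$ with $T$ fixed.

Multiply by $\gamma_k$ and average. Since $\sqrt z\,\gamma$ tends to a standard Gaussian variable, the quadratic theory predicts

$$zf_{\alpha\beta}=\frac{JM_{\alpha\beta}}{\omega_{\alpha\beta}}\Big[1-e^{-i\omega_{\alpha\beta}t}\Lambda_{\rm G}\big(\tau_{\alpha\beta}t/\sqrt z\big)\Big]+o(1),\qquad \Lambda_{\rm G}(s)=(1-s^2)e^{-s^2/2}. \tag{4}$$

## 3. Growth of correlations

In this section $\varphi$ is arbitrary, $t\ge0$, and $\Gamma=8JK$.

### 3.1 Influence of a site

Let $E_y$ be the normalized partial trace over site $y$, and let $I_y(X)=\|X-E_yX\|$.

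The next lemma combines a Lieb-Robinson bound in matrix-exponential form [12,13] with a variance inequality of Efron-Stein type (compare [14]). We include the proof because the exact form of the kernel matters.

**Lemma 1.** For all operators $X,Y$,
$$|\operatorname{Cov}(X,Y)|\le\sum_{y,w}I_y(X)\,(e^{2\Gamma tA})_{yw}\,I_w(Y).$$

*Proof.* Let $X(t)$ be the Heisenberg operator and $D=X(t)-E_yX(t)$. Then
$$\dot D=i[H,D]+i\big([H,E_yX(t)]-E_y[H,X(t)]\big).$$
The first term preserves the norm. In the second, terms of $H$ that do not act on $y$ cancel, and $h_y$ contributes nothing by cyclicity of the trace.

There remains $-J(b_y^\dagger B_y+\text{h.c.})$, with $B=Ab$. Cyclicity gives
$$[b_y^\dagger B_y,E_yX]=b_y^\dagger E_y[B_y,X],\qquad E_y[b_y^\dagger B_y,X]=E_y\big(b_y^\dagger[B_y,X]\big).$$
Since $\|[b_w,X]\|\le2\sqrt K\,I_w(X)$, the second term has norm at most $\Gamma\sum_wA_{yw}I_w(X(t))$. Iterating, $I(X(t))\le e^{\Gamma tA}I(X)$ componentwise.

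Now order the sites and write
$$1-|\Psi_0\rangle\langle\Psi_0|=\sum_yq_y\prod_{w<y}(1-q_w).$$
Because $q_y(E_yZ)\Psi_0=0$, we have $\|q_yZ\Psi_0\|\le I_y(Z)$ for every $Z$. The covariance is therefore at most $\sum_yI_y(X(t))I_y(Y(t))$. ∎

### 3.2 Confinement in momentum space

A family of translates $Y_x$ defines a positive measure $S_Y$ on $[-1,1]$ through
$$\int\chi\,dS_Y=\langle\hat Y_0^\dagger(\chi(A)\hat Y)_0\rangle .$$
This is the structure factor of $Y$, resolved in $\gamma_k$. In particular, $\|(\chi(A)\hat Y)_0\Psi\|^2=\int|\chi|^2dS_Y$.

**Lemma 2.** Suppose $I(Y_0)\le a\,p(A)\delta_0$, where $p$ is a polynomial with non-negative coefficients and $p(1)=1$. Then
$$S_Y(|\gamma|>\gamma_0)\le2a^2e^{-z\gamma_0^2/8}\qquad\text{whenever }\gamma_0\ge16\Gamma t/z .$$

*Proof.* The matrix $\cosh(sA)$ has non-negative entries. Lemma 1 and (2) give
$$\int\cosh(s\gamma)\,dS_Y\le a^2\,\overline{\cosh(s\gamma)\,p(\gamma)^2e^{2\Gamma t\gamma}}\le a^2e^{(s+2\Gamma t)^2/z}\qquad(s\ge0).$$
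Apply Markov's inequality with $s=z\gamma_0/2-2\Gamma t$. The resulting exponent is $-z\gamma_0^2/4+2\Gamma t\gamma_0\le-z\gamma_0^2/8$. ∎

For a one-site operator we may take $a=2\|Y\|$ and $p=1$. Integrating the tail bound gives

$$\|(A\hat Y)_0\Psi\|^2\le\|Y\|^2\Big(\frac{64}z+\frac{256\,\Gamma^2t^2}{z^2}\Big). \tag{5}$$

### 3.3 Linear growth

**Theorem 1.** For all $d$, $L\ge3$, $K$, $\varphi$ and $t\ge0$, and all one-site operators $X,Y$,
$$|\operatorname{Cov}(X_0,Y_e)|\le44\,\|X\|\,\|Y\|\,\frac{\Gamma t}{z}.$$
The exact one-site density matrix satisfies, with $\psi(t)=\operatorname{tr}\rho(t)b$,
$$\big\|i\dot\rho-[h_{\psi(t)},\rho]\big\|_1\le\frac{22\,\Gamma^2t}z,\qquad|\mathcal E(\rho(t))-\mathcal E(\rho(0))|\le\frac{6\,\Gamma^2t}z .$$
Moreover, $\rho(t)$ lies within $11\,\Gamma^2t^2/z$ of a pure state in trace norm.

*Proof.* Suppose $\Gamma t\le\sqrt z/2$. Lemma 1 bounds the covariance by $4\|X\|\|Y\|\,\Xi'(2\Gamma t)$. By (2) this is at most $44\|X\|\|Y\|\Gamma t/z$.

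Suppose instead $\Gamma t\ge\sqrt z/2$. Then (5) and the Schwarz inequality give the bound with constant $\sqrt{512}<44$.

The exact equation of motion is

$$i\frac{d}{dt}\langle X_0\rangle=\operatorname{tr}\rho[X,h_{\psi(t)}]-J\operatorname{Cov}([X,b^\dagger]_0,b_e)-J\operatorname{Cov}([X,b]_0,b_e^\dagger). \tag{6}$$

This gives the bound on the residual. The conserved energy per site is $\mathcal E(\rho)-J\operatorname{Cov}(b_0^\dagger,b_e)$, which gives the bound on $\mathcal E$. For the last claim, evolve $\varphi$ with $h_{\psi(t)}$ and integrate the residual. ∎

> **Observation.** Theorem 1 bounds the residual of the Gutzwiller equation. It does not bound the distance from one trajectory, which may itself be unstable.
>
> It does exclude damping. For $t\ll\sqrt z$, the site state remains almost pure and keeps its density and its Gutzwiller energy. A uniform Higgs oscillation of any fixed amplitude thus loses a vanishing fraction of its energy to modes of non-zero momentum. For $K=2$, the three-state model of [15], energy and density fix the orbit up to the phase, so the amplitude itself is preserved.

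## 4. Survival of the Mott state

Take $\varphi=|\bar n\rangle$ with $1\le\bar n<K$. For $J>U(\sqrt{\bar n+1}-\sqrt{\bar n})^2$, the matrix $\mathcal L(\gamma)$ has complex eigenvalues on an interval of $\gamma$. The state is then dynamically unstable, with a growth rate independent of $z$. Lemma 2 shows that the unstable modes nevertheless stay almost empty for a long time.

**Theorem 2.** Let
$$\gamma_*=\frac{U}{4J(\sqrt{\bar n}+\sqrt{\bar n+1})^2},\qquad\zeta=8e^{-z\gamma_*^2/8}.$$
For all $U,J>0$ and $0\le t\le\gamma_*z/(16\Gamma)$,
$$F\le\Delta:=\langle(n_0-\bar n)^2\rangle\le64\,\bar n(\bar n+1)\frac{J^2}{U^2}\Big(\frac1z+\zeta\Big)+16K\frac JU\,\zeta .$$

*Proof.* Conservation of energy and density gives

$$\frac U2\Delta=J\langle b_0^\dagger b_e\rangle. \tag{7}$$

Write $b=a+\sqrt{\bar n}\,\eta^\dagger$, with $a=bq$ and $\eta=|\bar n\rangle\langle\bar n-1|$. Both operators have zero mean, because the particle number is fixed. Also $\|a_0\Psi\|^2\le(\bar n+1)\Delta$ and $\|\eta_0\Psi\|^2\le\Delta$. We have
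$$\langle b_0^\dagger b_e\rangle=\int\gamma\,dS_a+\bar n\int\gamma\,dS_\eta+2\sqrt{\bar n}\,\operatorname{Re}\langle(A\eta)_0a_0\rangle .$$

Apply Lemma 2 with $\gamma_0=\gamma_*$. The first two terms are at most $\gamma_*(2\bar n+1)\Delta+2K\zeta$.

Since $[(A\eta)_0,(A\eta^\dagger)_0]\le1/z$,
$$\|(A\eta^\dagger)_0\Psi\|^2\le\gamma_*^2\Delta+\zeta+1/z .$$
The third term is therefore at most $2\sqrt{\bar n(\bar n+1)\Delta}\,\big(\gamma_*\sqrt\Delta+\sqrt{\zeta+1/z}\big)$.

Inserting these bounds and the value of $\gamma_*$ in (7),
$$\frac{U}{4J}\Delta\le2\sqrt{\bar n(\bar n+1)(\zeta+1/z)}\,\sqrt\Delta+2K\zeta .$$
Solving this quadratic inequality proves the claim. ∎

The lifetime is thus at least proportional to $z$. The logarithmic lifetime of the complete graph does not carry over to the hypercubic lattice.

## 5. Quantum fluctuations beyond the quadratic theory

### 5.1 The exact correlations

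We consider two kinds of initial state.

**(M)** The state is $\varphi=|\bar n\rangle$ with $1\le\bar n<K$, and $J$ is arbitrary.

**(SF)** The state $\varphi$ minimizes $\mathcal E$, has $\psi>0$, and satisfies two non-resonance conditions:

- (R1) $\varepsilon_\alpha\ne\varepsilon_\lambda+\varepsilon_\nu$ for all $\alpha,\lambda,\nu$.
- (R2) The eigenvalue zero of $\mathcal L(1)$ has algebraic multiplicity two. No other eigenvalue equals $\pm\varepsilon_\alpha\pm\varepsilon_\beta$.

Appendix C shows that (R1) and (R2) hold at almost every point of the superfluid phase. In case (M), $\mu$ affects only a global phase. We choose it so that the setting of Section 2.1 and (R1) hold.

Let $A_D$ be the restriction of $A$ to functions that vanish at the origin. Put
$$g_*=\sqrt z\,A\delta_0,\qquad\Lambda_z(s)=\langle g_*,e^{is\sqrt zA_D}g_*\rangle .$$

**Theorem 3.** Assume (M) or (SF). Fix the couplings, $K$, $T$ and $\epsilon>0$. Uniformly in $L\ge3$ and $0\le t\le T\sqrt z$,

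$$zf_{\alpha\beta}=\frac{JM_{\alpha\beta}}{\omega_{\alpha\beta}}\Big[1-e^{-i\omega_{\alpha\beta}t}\Lambda_z\big(\tau_{\alpha\beta}t/\sqrt z\big)\Big]+O(z^{-1/2+\epsilon}). \tag{8}$$

For one-site operators $X,Y$ of norm at most one,

$$\operatorname{Cov}(X_0,Y_e)=\sum_{\alpha,\beta}\big(X_{\varphi\alpha}Y_{\varphi\beta}f_{\alpha\beta}+X_{\alpha\varphi}Y_{\beta\varphi}f^*_{\alpha\beta}\big)+O(z^{-3/2+\epsilon}). \tag{9}$$

As $z\to\infty$, $\Lambda_z$ converges locally uniformly to

$$\Lambda(s)=\int e^{isx}\varrho(x)\,dx,\qquad\varrho(x)=\frac{1}{\sqrt{2\pi}}\;\frac{e^{x^2/2}}{\frac\pi2+\big(\int_0^xe^{y^2/2}dy\big)^2}. \tag{10}$$

The density $\varrho$ is the weight of the associated Hermite polynomials of Askey and Wimp [16].

We have $\Lambda(s)=1-s^2+O(s^4)$, whereas $\Lambda_{\rm G}(s)=1-\frac32s^2+O(s^4)$. Both functions are entire, so they agree only at isolated points. Comparing (8) with (4) gives the main conclusion: **the quadratic theory is exact at order $1/z$ for $t=o(\sqrt z)$, and is wrong at that order for $t\sim\sqrt z$.**

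For a Mott quench, only the particle-hole pair has $M_{\alpha\beta}\neq0$, and

$$z\langle b_0^\dagger b_e\rangle=\frac{2\bar n(\bar n+1)J}{U}\Big[1-\cos(Ut)\,\Lambda\Big(\frac{(2\bar n+1)Jt}{\sqrt z}\Big)\Big]+o(1).$$

The number variance follows from (7).

The rest of this section proves (8) and (9). The limit (10) is derived in Appendix B.

### 5.2 Size of the fluctuations

Write $a\lesssim b$ if $|a|\le Cb$. Write $a\prec b$, or $a=O_\prec(b)$, if $|a|\le C_\epsilon z^\epsilon b$ for every $\epsilon>0$. Constants do not depend on $d$, $L$ or $t\le T\sqrt z$. We may assume that $z$ is large.

In case (SF) we rotate the state by $e^{-i\theta(t)N}$, where $N$ is the particle number and $\theta$ is fixed in Section 5.4. This rotation is a product of one-site unitaries, so Lemmas 1 and 2 are unaffected. In case (M) we take $\theta=0$.

Let $w_\alpha=\langle c_{\alpha,0}\rangle$ and $m=\max_\alpha|w_\alpha|$. We work on the initial time interval on which

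$$m\le z^{-3/4},\qquad F\le z^{-3/4}. \tag{11}$$

We shall prove that $m,F\prec z^{-1}$ there. By continuity, the interval then covers $[0,T\sqrt z]$.

Call a one-site operator $X$ *lowering* if $X\varphi=0$. Examples are $c_\alpha$, $r$ and $r^\dagger$. For such an operator, $\|X_x\Psi\|\lesssim\sqrt F$ and $\langle X_x\rangle\lesssim m+F$. Every one-site operator is the sum of a scalar, a lowering operator and the adjoint of a lowering operator.

A *field* is an operator $\Phi=(A\hat X)_x$, with $X$ a one-site operator. By (5), $\|\Phi\Psi\|\lesssim z^{-1/2}$.

**The control parameter.** Energy conservation and (3) give
$$F\lesssim|\langle b_0\rangle-\psi|^2+|\operatorname{Cov}(b_0^\dagger,b_e)| .$$
Decompose $b_0^\dagger$ as above. It commutes with the field $(A\hat b)_0$, so its lowering part can act on the ket and its adjoint part on the bra. The covariance is thus $\lesssim\sqrt{F/z}$. With (11), we obtain $F\lesssim1/z$.

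**Test functions.** Call $g$ *admissible* if $g_0=0$ and
$$g=\chi(A)\delta_0,\qquad|\chi(\gamma)|\le C(1+\sqrt z|\gamma|)^C .$$
Such a $g$ has the point symmetries of the lattice. By (2), $\|g\|_2\lesssim1$, and hence $g_e=(Ag)_0\lesssim z^{-1/2}$. The function $g_*$ is admissible. If $g$ is admissible, so is $\sqrt zA_Dg=\sqrt z(Ag-g_e\delta_0)$.

Put $Y(g)=\sum_yg_yY_y$. If $I(Y_0)\lesssim(1+A)\delta_0$, Lemma 2 with $\gamma_0=z^{-1/2+\epsilon}$ gives

$$\|\hat Y(g)\Psi\|\prec\|\hat Y_0\Psi\|+z^{-5}. \tag{12}$$

In particular, for lowering $X$,

$$\|X_x\Psi\|\lesssim z^{-1/2},\qquad\|\hat X(g)\Psi\|\prec z^{-1/2},\qquad\|(A\hat X)_x\Psi\|\prec z^{-1}. \tag{13}$$

**Products.** Let $\Phi$ be a field. Let $W$ be either a field or a lowering operator at any site. Then

$$\|\Phi W\Psi\|+\|W\Phi\Psi\|\prec z^{-1}. \tag{14}$$

Indeed, $\|[\Phi,W]\|\lesssim1/z$ and $\|W\Psi\|\lesssim z^{-1/2}$. If $\Phi$ is the field of a lowering operator, (14) follows from (13). For its adjoint, use
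$$\|\Phi^\dagger\xi\|^2\le\|\Phi\xi\|^2+C\|\xi\|^2/z,\qquad\xi=W\Psi .$$

**Nearest-neighbour covariances.** For lowering $X,Y$, (13) gives $\operatorname{Cov}(X_0^\dagger,Y_e)\prec z^{-3/2}$. An operator of the form $qXq$ is both lowering and the adjoint of a lowering operator. Only the pairs $(c,c)$ and $(c^\dagger,c^\dagger)$ therefore survive, which proves (9). Also $f_{\alpha\beta}\prec z^{-1}$, by (13).

### 5.3 The pair equation

Centre the hopping term on the instantaneous mean. The generator becomes
$$\sum_{x,\alpha}\varepsilon_\alpha c^\dagger_{\alpha,x}c_{\alpha,x}+\sum_xk_x-J\sum_{x,y}A_{xy}\hat b_x^\dagger\hat b_y,\qquad k=\dot\theta\,n-J\big((\langle b\rangle-\psi)b^\dagger+\text{h.c.}\big).$$
Put $\kappa=\|k\|$ and $\hat B=A\hat b$. The commutator of $c_\alpha$ with the generator is $\varepsilon_\alpha c_\alpha+Y_\alpha$, where
$$Y_\alpha=[c_\alpha,k]-J\big([c_\alpha,b^\dagger]\hat B+[c_\alpha,b]\hat B^\dagger\big).$$
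Here $[c_\alpha,b^\dagger]-u_\alpha$ and $[c_\alpha,b]-v_\alpha$ are lowering.

For admissible $g$, define
$$C_{\alpha\beta}(g)=\langle\hat c_{\alpha,0}\,\hat c_\beta(g)\rangle,\qquad\Theta_{\lambda\nu\beta}(g)=\langle c_{\lambda,0}\,(A\hat c_\nu)_0\,\hat c_\beta(g)\rangle .$$
By (13), $C(g)\prec z^{-1/2}$, $C(A_Dg)\prec z^{-1}$ and $\Theta(g)\prec z^{-1}$. Translation and inversion symmetry give $C_{\alpha\beta}=C_{\beta\alpha}$ and

$$i\dot C_{\alpha\beta}(g)=\omega_{\alpha\beta}C_{\alpha\beta}(g)+\langle Y_{\alpha,0}\hat c_\beta(g)\rangle+\langle Y_{\beta,0}\hat c_\alpha(g)\rangle+\langle[c_\alpha(g),Y_{\beta,0}]\rangle. \tag{15}$$

Consider $\langle Y_{\alpha,0}\hat c_\beta(g)\rangle$ term by term.

1. The term with $k$ is $\prec\kappa z^{-1/2}$.

2. The scalar parts of the two commutators give
$$u_\alpha\hat B+v_\alpha\hat B^\dagger=\sum_\lambda P_{\alpha\lambda}A\hat c_\lambda+\Phi^\dagger,$$
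where $\Phi$ is the field of a lowering operator. By (13), $\Phi^\dagger$ contributes $\prec z^{-3/2}$. Since $c_\lambda c_\beta=0$ on a single site,
$$\langle(A\hat c_\lambda)_0\hat c_\beta(g)\rangle=C_{\lambda\beta}(A_Dg)-g_ew_\lambda w_\beta .$$
This is where the hard-core constraint enters.

3. Each lowering part is a combination of the $c_\lambda$ and an operator $qZq$. By (13) and (14), $qZq$ contributes $\prec z^{-3/2}$. The $c_\lambda$ multiply $\hat B$ or $\hat B^\dagger$, which we split as in item 2. Moving the part $\Phi^\dagger$ to the left shows that it contributes $\prec z^{-3/2}$. The rest is a combination of the $\Theta_{\lambda\nu\beta}(g)$.

Because $g_0=0$, the last term in (15) equals
$$-Jg_e\big\langle[c_\beta,b^\dagger]_0(A[c_\alpha,b])_0+[c_\beta,b]_0(A[c_\alpha,b^\dagger])_0\big\rangle=-Jg_e\big(M_{\alpha\beta}+O_\prec(m+z^{-1})\big).$$

Collecting the terms,

$$\begin{aligned}i\dot C_{\alpha\beta}(g)={}&\omega_{\alpha\beta}C_{\alpha\beta}(g)-JM_{\alpha\beta}g_e-J\sum_\lambda\big(P_{\alpha\lambda}C_{\lambda\beta}(A_Dg)+P_{\beta\lambda}C_{\alpha\lambda}(A_Dg)\big)\\&+\mathcal T_{\alpha\beta}(g)+O_\prec\big(z^{-1/2}(\kappa+m+z^{-1})\big).\end{aligned} \tag{16}$$

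Here $\mathcal T_{\alpha\beta}$ is a linear combination of the $\Theta_{\lambda\nu\beta}$ and $\Theta_{\lambda\nu\alpha}$, with constant coefficients.

### 5.4 The uniform mode

In case (M), particle-number conservation gives $m=\kappa=0$. In case (SF) we must show that $m,\kappa\prec z^{-1}$.

Let $\sigma=q\rho q$, so that $\|\sigma\|\lesssim1/z$. Equations (6), (9) and (11) give

$$i\dot w=(\varepsilon-JP)w-JMw^*+\dot\theta\,\big(w^\circ+O(m+F)\big)+\ell(\sigma,f,f^*)+O_\prec(z^{-3/2}). \tag{17}$$

Here $w^\circ_\alpha=\langle\alpha|n|\varphi\rangle\ne0$, and $\ell$ is a fixed linear map. The homogeneous part is the linearized uniform Gutzwiller flow, with matrix $\mathcal L(1)$.

By (R2), the generalized kernel of this flow is a two-dimensional symplectic subspace. It contains the phase direction $-iw^\circ$. On its symplectic complement the flow has no kernel, so the non-negative Hessian of $\mathcal E$ is positive definite there. The flow on the complement is thus diagonalizable, with real non-zero frequencies $\Omega$. We treat the three kinds of coordinate in turn.

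**Phase.** Choose $\theta(t)$ so that the coordinate of $w$ along the phase direction vanishes. Under (11), this is possible by the implicit function theorem. The corresponding component of (17) gives $\dot\theta\prec m+z^{-1}$. Hence $\kappa\prec m+z^{-1}$.

**Density.** Conservation of the density gives $\operatorname{Re}\sum_\alpha w^\circ_\alpha w_\alpha=O(F)$. This non-zero functional is conserved by the linear flow. It therefore vanishes on the oscillating subspace, and it also vanishes on the phase direction. So the second kernel coordinate of $w$ is $O(1/z)$.

**Oscillating coordinates.** Since $C(g_*)=\sqrt zf$, equation (16) gives
$$i\dot f_{\alpha\beta}=\omega_{\alpha\beta}f_{\alpha\beta}-JM_{\alpha\beta}/z+O_\prec(z^{-3/2}).$$
Equations (6) and (9) give
$$i\dot\sigma_{\alpha\beta}=(\varepsilon_\alpha-\varepsilon_\beta)\sigma_{\alpha\beta}+(\text{terms linear in }f,f^*)+O_\prec(z^{-3/2}).$$
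Thus $y=(\sigma,f,f^*,1/z)$ satisfies $y\prec z^{-1}$ and $i\dot y=Ry+O_\prec(z^{-3/2})$. The constant matrix $R$ is triangular, with eigenvalues among $0$ and $\pm\varepsilon_\alpha\pm\varepsilon_\beta$.

An oscillating coordinate obeys $i\dot w_\Omega=\Omega w_\Omega+\ell_\Omega y+O_\prec(z^{-3/2})$. By (R2), $\Omega-R$ is invertible. The combination
$$\tilde w=w_\Omega+\ell_\Omega(\Omega-R)^{-1}y$$
then obeys $i\,d\tilde w/dt=\Omega\tilde w+O_\prec(z^{-3/2})$. Integration over $t\le T\sqrt z$ gives $w_\Omega\prec z^{-1}$.

We conclude that $m,\kappa\prec z^{-1}$, which closes the continuity argument. Also $\theta\prec z^{-1/2}$. Undoing the rotation therefore changes nearest-neighbour covariances by $O_\prec(z^{-3/2})$ only.

### 5.5 Removal of the non-resonant terms

Fix $\alpha,\beta$ and abbreviate $\omega=\omega_{\alpha\beta}$, $\tau=\tau_{\alpha\beta}$. For every pair of levels, put
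$$G_{\lambda\nu}(g)=C_{\lambda\nu}(g)-JM_{\lambda\nu}g_e/\omega_{\lambda\nu}.$$
Equation (16) becomes

$$i\dot G_{\alpha\beta}(g)=\omega G_{\alpha\beta}(g)-\tau G_{\alpha\beta}(A_Dg)+\sum_jN_j(g)+O_\prec(z^{-3/2}). \tag{18}$$

The finitely many terms $N_j$ are constant multiples of the following quantities.

| Quantity | Frequency $\nu_j$ |
|---|---|
| $(A_Dg)_e$ | $0$ |
| $G_{\lambda\beta}(A_Dg)$ with $\lambda\neq\alpha$ | $\varepsilon_\lambda+\varepsilon_\beta$ |
| $\Theta_{\lambda\nu\beta}(g)$ | $\varepsilon_\lambda+\varepsilon_\nu+\varepsilon_\beta$ |

The last two also occur with $\alpha$ and $\beta$ exchanged. No $\nu_j$ equals $\omega$, by the simplicity of the levels and (R1). Each term satisfies

$$N_j\prec z^{-1},\qquad i\dot N_j=\nu_jN_j+O_\prec(z^{-3/2}). \tag{19}$$

For the first row this is immediate. For the second, apply (16) to the admissible function $\sqrt zA_Dg$ and divide by $\sqrt z$. For the third, see Appendix A.

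Now take $g^s=e^{i(t-s)\tau A_D}g_*$ for $0\le s\le t$. This function is symmetric and has norm one, so $|g^s_e|\le z^{-1/2}$. Duhamel's formula for $A_Dg=Ag-g_e\delta_0$ shows that
$$g^s=\chi(A)\delta_0,\qquad|\chi(\gamma)|\le\sqrt z|\gamma|+\tau T .$$
So $g^s$ and $\sqrt z\,\partial_sg^s$ are admissible, and (19) also holds for $N_j(g^s)$ evaluated at time $s$. Integration by parts gives
$$\int_0^te^{i\omega s}N_j(g^s)\,ds\prec z^{-1}.$$

In the derivative of $e^{i\omega s}G_{\alpha\beta}(g^s)$, the first two terms on the right of (18) cancel. Therefore
$$G_{\alpha\beta}(g_*)\big|_t=e^{-i\omega t}\,G_{\alpha\beta}(g^0)\big|_{0}+O_\prec(z^{-1}).$$
Initially $C_{\alpha\beta}=0$, and $g^0_e=z^{-1/2}\Lambda_z(\tau t/\sqrt z)$. Multiplying by $\sqrt z$ gives (8). ∎

## Conclusions and perspectives

### Main results and achievements

The quantum Gutzwiller theory of [1,2] gives the exact nearest-neighbour correlations at order $1/z$ as long as $t\ll\sqrt z$. At $t\sim\sqrt z$ it fails, although its control parameter is still $O(1/z)$.

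The reason is that excitations are created in adjacent pairs. As soon as they move, the two members of a pair have an amplitude of order one to meet, however dilute the pairs are. Forbidding this meeting replaces $\Lambda_{\rm G}$ by $\Lambda$, in both phases and at every coupling covered by Theorem 3.

Theorems 1 and 2 reach further in time. Nearest-neighbour correlations stay small for all $t\ll z$, and an unstable Mott state survives for a time proportional to $z$.

### Experimental implications

The spectrum of the post-quench oscillations distinguishes the two theories qualitatively. The quadratic theory gives each pair continuum the shape $x^2e^{-x^2/2}/\sqrt{2\pi}$, with a node at its centre. The exact limit $\varrho$ is strictly positive there. Our theorems are asymptotic in the dimension, and make no quantitative claim for $d=2,3$.

### Outlook

We have not removed the occupation cut-off. Theorems 1 and 2 are explicit in $K$ and allow it to grow with $d$, while Theorem 3 takes $K$ fixed. We have also not proved an upper bound on the Mott lifetime.

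Finally, (R2) excludes the lines on which the Higgs frequency meets a pair continuum. Extending (8) to those lines would give a non-perturbative counterpart of the golden-rule decay rate estimated in [1].

## Appendix A. The three-operator correlator

We prove the second relation in (19) for $\Theta=\Theta_{\lambda\nu\beta}(g)$. Differentiation gives
$$i\dot\Theta-(\varepsilon_\lambda+\varepsilon_\nu+\varepsilon_\beta)\Theta=\langle Y_{\lambda,0}(A\hat c_\nu)_0\hat c_\beta(g)\rangle+\langle c_{\lambda,0}(A\hat Y_\nu)_0\hat c_\beta(g)\rangle+\langle c_{\lambda,0}(A\hat c_\nu)_0\hat Y_\beta(g)\rangle .$$

Since $\kappa\prec z^{-1}$, the parts $[c,k]$ contribute $\prec z^{-3/2}$, by (12) and (13). It remains to treat families
$$Y_x=X_x\Phi_x,\qquad\Phi_x=(A\hat X')_x,$$
with one-site operators $X,X'$. Both $Y$ and $Y^\dagger$ satisfy the hypothesis of (12), and $\|Y_0\Psi\|,\|Y_0^\dagger\Psi\|\lesssim z^{-1/2}$.

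**First term.** The operator $X_0$ commutes with both fields. By (13) and (14), the term is
$$\lesssim\|(A\hat c_\nu^\dagger)_0\Phi_0^\dagger\Psi\|\,\|\hat c_\beta(g)\Psi\|\prec z^{-3/2}.$$

**Second term.** We have $\|[(AY^\dagger)_0,c_{\lambda,0}^\dagger]\|\lesssim1/z$. Also $\|(A\hat Y^\dagger)_0\Psi\|\prec z^{-1}$, by (12). With (13), the term is $\prec z^{-3/2}$.

**Third term.** Put $W=c_{\lambda,0}(A\hat c_\nu)_0$, so that $\|W\Psi\|\prec z^{-1}$. By (12), $\langle\hat Y(g)W\rangle\prec z^{-3/2}$. Using $g_0=0$, the commutator is
$$\begin{aligned}{}[W,Y(g)]={}&g_e\,(AX)_0[c_\lambda,X']_0\,(A\hat c_\nu)_0+g_e\sum_wA_{0w}\,c_{\lambda,0}[c_\nu,X]_w\Phi_w\\&+c_{\lambda,0}\sum_{w,y}A_{0w}A_{wy}\,g_yX_y[c_\nu,X']_w .\end{aligned}$$
The first piece has expectation $\prec z^{-3/2}$, by (13). So does the second, by (14).

In the third piece, the double sum commutes with $c_{\lambda,0}$. Its norm is $\lesssim\|A^2\delta_0\|_2\|g\|_2\lesssim1/z$. Since $\|c_{\lambda,0}\Psi\|\lesssim z^{-1/2}$, this piece is $\lesssim z^{-3/2}$. ∎

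## Appendix B. The limiting damping function

For $\operatorname{Im}\xi>0$, put $\mathcal G_z(\xi)=\overline{(\xi-\sqrt z\gamma)^{-1}}$. The Schur complement formula gives
$$\langle g_*,(\xi-\sqrt zA_D)^{-1}g_*\rangle=\xi-1/\mathcal G_z(\xi).$$

For every $L\ge3$, $\cos k_i$ is bounded, with mean zero and variance $1/2$. The central limit theorem therefore holds uniformly in $L$. So $\mathcal G_z$ tends to the Stieltjes transform $\mathcal G$ of the standard Gaussian, whose boundary value is
$$\mathcal G(x+i0)=e^{-x^2/2}\Big(\int_0^xe^{y^2/2}dy-i\sqrt{\pi/2}\Big).$$

The limiting spectral density is $\pi^{-1}\operatorname{Im}(1/\mathcal G)=\varrho$. Substituting $\int_0^xe^{y^2/2}dy$ as the integration variable shows that its mass is one. The spectral measures thus converge weakly, which proves (10).

Finally, $\xi-1/\mathcal G(\xi)=\xi^{-1}+2\xi^{-3}+\dots$ at infinity. The second moment of $\varrho$ is therefore $2$.

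## Appendix C. The non-resonance conditions

**Mott states.** Put $x=U\bar n-\mu\in(0,U)$. The state $|\bar n+j\rangle$ has excitation energy
$$\varepsilon_j=\tfrac U2j(j-1)+jx .$$
Since $\varepsilon_{j+l}-\varepsilon_j-\varepsilon_l=Ujl\ne0$ for $j,l\neq0$, the levels are simple and satisfy (R1) for all but finitely many $x$.

**Superfluid states.** For $K=1$ there is only one level, and $\mathcal L(1)$ is a $2\times2$ matrix with a double zero eigenvalue. Both conditions then hold throughout the superfluid phase.

Let $K\ge2$. Every superfluid minimizer is, up to a phase, the ground state of $h-s(b+b^\dagger)$ for some $s>0$, with $J=s/\langle b\rangle$. This Jacobi matrix has simple spectrum, so all the data are real-analytic in $(s,\mu)\in(0,\infty)\times\mathbb R$.

The conditions fail only where one of finitely many analytic functions vanishes. These are:

- the differences in (R1);
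- the characteristic polynomial of $\mathcal L(1)$, evaluated at the non-zero numbers $\varepsilon_\alpha\pm\varepsilon_\beta$;
- the quadratic coefficient of that polynomial.

None of these functions vanishes identically. To see this, take $\bar n=1$ and let $s\to0$ at a generic $x\in(0,U)$. Then $J\to J_c=x(U-x)/(2U-x)$, and the eigenvalues of $\mathcal L(1)$ tend to
$$0,\quad0,\quad\pm(2x-U-J_c),\quad\pm\varepsilon_j\ \ (j\ge2).$$
The function $2x-U-J_c$ is not affine in $x$, whereas every $\varepsilon_\alpha\pm\varepsilon_\beta$ is. The other coincidences are excluded by the Mott calculation above.

The exceptional set is thus a null set in $(s,\mu)$. Its image under the smooth map $(s,\mu)\mapsto(J,\mu)$ is also a null set.
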